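\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\al}{\alpha}
\newcommand{\bal}{\overline{\alpha}}

\begin{document}
\sloppy
\title{Chern numbers do not detect the zeros of Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in each complex dimension $n\geq 6$ no nonzero Chern number vanishes on all compact holomorphic Poisson manifolds without zeros. For $n\geq 7k-1$, the same holds for Poisson structures of rank at least $2k$ everywhere and of maximal generic rank. In this range there is therefore no residue formula of Baum--Bott type for the locus where the rank is less than $2k$.
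\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The degeneracy loci of a holomorphic Poisson manifold $(X,\pi)$ are the analytic subsets
$$
D_{2l}(\pi)=\{x\in X\ :\ \operatorname{rank}\pi_x\leq 2l\}.
$$
They record the sizes of the symplectic leaves. The smallest one, $D_0$, is the zero set of $\pi$. If the generic rank of $\pi$ is $2r$, the largest proper one is $D_{2r-2}$, off which the leaves form a regular foliation.

These loci tend to be far bigger than those of a general bivector field. Bondal \cite{Bondal} conjectured that, on a Fano manifold, $D_{2l}$ has a component of dimension at least $2l+1$ for every $l<r$. The conjecture was proved for threefolds by Polishchuk \cite{Pol} and for fourfolds by Gualtieri and Pym \cite{GP}, and dimension five is treated by Druel, Pereira, Pym and Touzet \cite{DPPT}; see also \cite{Aza,BeauvilleList}.

For the top locus $D_{2r-2}$ the conjecture has a topological explanation \cite{Pol,BeauvilleList}: it follows from Bott's vanishing theorem on any compact complex manifold with $c_1^n\neq0$, where $n=\dim X$. Holomorphic vector fields behave in the same way, since a single nonzero Chern number forces them to vanish somewhere \cite{BottVF}. In both cases a characteristic class is a sum of residues supported on the singular set \cite{BB}. This raises the question of whether the lower loci have a similar explanation:
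\begin{quote}
{\em Is there a Chern number whose nonvanishing on a compact complex manifold forces every Poisson structure to have a zero or, more generally, a point of rank at most $2l$?}
\end{quote}

We answer this question negatively: for zeros when $n\geq 6$, and for $D_{2l}$ when $n\geq 7l+6$. The answer is the same if one considers only Poisson structures of maximal generic rank. We also show that, for each generic rank $2r\geq4$, the condition $c_1^n\neq 0$ does not force $D_{2r-4}$ to be nonempty. To our knowledge, no compact Poisson manifold with $c_1^n\neq0$ and without zeros was previously known.

These results do not decide Bondal's conjecture itself, as our key examples are not K\"ahler. They show that its topological form is false, so that the positivity of $c_1$ cannot be replaced by any nonvanishing condition on Chern numbers.

The examples are built from one compact threefold $Y$. It is parallelizable as a smooth manifold, has a Poisson structure of constant rank two, and carries a Poisson line bundle $L$ with $c_1(L)^3\neq0$. If $\C^*$ acts on a manifold $F$ with generator $E$, the associated $F$-bundle over $Y$ has a Poisson structure of the local form
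$$
\partial_p\wedge\partial_q+\partial_t\wedge E,
$$
where $(p,q,t)$ are coordinates on $Y$. The first term rules out zeros. The zeros of $E$, on the other hand, contribute to the Chern numbers of the bundle. For most purposes it is enough to take $F=\PP^d$ and the Euler vector field of an affine chart.

Several ingredients are borrowed. Poisson structures on bundles associated with Poisson modules go back to \cite{Pol}. The threefold $Y$ is a nilmanifold; pseudo-K\"ahler and complex symplectic nilpotent Lie algebras in the relevant dimensions are studied in \cite{CFU} and \cite{BFLM}, and what we need is an example in which the two structures are linked by a line bundle. Projective bundles are used as cobordism generators in \cite{Kot}, and the cobordism classes of holomorphic symplectic manifolds are described in \cite{EGL,OSV}.

The results are formulated in \S\ref{sec:results} and proved in \S\ref{sec:proofs}. Two computations are left to the appendices.

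\bigskip

\noindent{\bf Notation.}
Poisson structures and symplectic forms are holomorphic, and dimensions are complex. We write $s_j\in H^{2j}(X,\Q)$ for the sum of the $j$-th powers of the Chern roots of $TX$, so that $s_1=c_1$. A {\em Chern number} in dimension $n$ is a polynomial $P\in\Q[s_1,\ldots,s_n]$ that is homogeneous of degree $n$ when $\deg s_j=j$. Its value on a compact $n$-fold $X$ is denoted by $P[X]$.

Let $\Omega_\bullet$ be the complex cobordism ring tensored with $\Q$, graded by complex dimension. We use two classical facts \cite{Milnor,Stong}:
\begin{itemize}
\item[(C1)] The Chern numbers in dimension $n$ form the dual space of $\Omega_n$.
\item[(C2)] If $x_j\in\Omega_j$ and $s_j[x_j]\neq0$ for all $j\geq1$, then $\Omega_\bullet$ is the polynomial ring $\Q[x_1,x_2,\ldots]$.
\end{itemize}

\section{Degeneracy loci and Chern numbers}\label{sec:results}

We first recall the known positive result about the top locus \cite{Pol,BeauvilleList}.

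\begin{lemma}\label{lem:bott}
Let $(X,\pi)$ be a compact connected Poisson $n$-fold of generic rank $2r\geq2$. Then $c_1^{n-2r+1}$ vanishes on $X\setminus D_{2r-2}$. In particular, if $c_1^n[X]\neq0$, then $\dim D_{2r-2}\geq 2r-1$.
\end{lemma}

\begin{proof}
On $U=X\setminus D_{2r-2}$ the leaves form a regular holomorphic foliation of codimension $q=n-2r$. The determinant of its tangent bundle is trivialized by $\pi^r$, so its normal bundle has first Chern class $c_1|_U$. Bott's theorem \cite{BottFol} says that Chern polynomials of degree greater than $q$ vanish on this normal bundle. Thus $c_1^{q+1}$ comes from
$$
H^{2q+2}(X,U;\Q)\cong H_{4r-2}(D_{2r-2},\Q),
$$
and this group is zero unless $\dim D_{2r-2}\geq 2r-1$.
\end{proof}

Our first theorem says that the hypothesis of the lemma gives nothing for the next locus.

\begin{theorem}\label{thm:main1}
Let $k\geq1$ and $n\geq 3k+2$. There is a compact connected Poisson $n$-fold $(X,\pi)$ with $c_1^n[X]\neq0$ on which the rank of $\pi$ takes exactly the values $2k$ and $2k+2$.
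\end{theorem}

The second theorem deals with all Chern numbers at once.

\begin{theorem}\label{thm:main2}
Let $k\geq1$ and $n\geq 7k-1$. Then $\Omega_n$ is spanned by the classes of compact connected Poisson $n$-folds $(X,\pi)$ such that
\begin{itemize}
\item[(a)] $\pi$ has rank at least $2k$ at every point, and
\item[(b)] $\pi$ has generic rank $2\lfloor n/2\rfloor$.
\end{itemize}
Equivalently, each nonzero Chern number is nonzero on one of these manifolds.
\end{theorem}

A residue formula for $D_{2l}$ would in particular make some characteristic class vanish on $X\setminus D_{2l}$. The theorem excludes this.

\begin{corollary}\label{cor:residue}
Let $l\geq0$ and $n\geq 7l+6$, and let $P\in\Q[s_1,\ldots,s_n]$ be homogeneous of degree $m\leq n$. Suppose that $P(TX)$ vanishes on $X\setminus D_{2l}(\pi)$ for every compact connected Poisson $n$-fold $(X,\pi)$ of maximal generic rank. Then $P=0$.
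\end{corollary}

\begin{proof}
The Chern number $s_1^{n-m}P$ vanishes on all the manifolds of Theorem~\ref{thm:main2} with $k=l+1$.
\end{proof}

Some lower bound on $n$ is necessary, as one sees already for zeros.

\begin{example}
Suppose that $\pi$ has no zeros. For $n=2$ it trivializes the anticanonical bundle, so $c_1^2[X]=0$. For $n=3$ the tangent bundle $\mathcal{F}$ of the leaves has rank two and trivial determinant, so $c(TX)=(1+c_1)(1+c_2(\mathcal{F}))$. Together with Lemma~\ref{lem:bott}, this gives
$$
c_1^3[X]=0,\qquad c_3[X]=c_1c_2[X].
$$
A K3 surface and its product with $\PP^1$ show that there are no other linear relations in these dimensions. \hfill $\diamond$
\end{example}

\begin{example}\label{ex:five}
For $n=5$, Theorem~\ref{thm:main1} gives a Poisson structure of generic rank four without zeros on a manifold with $c_1^5\neq0$, namely on $\PP(L\oplus\cO\oplus\cO)\to Y$. We will see in \S\ref{subsec:low} that a Chern number vanishing on all compact Poisson fivefolds without zeros must be a multiple of
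$$
s_1^5-10\,s_1^2s_3+9\,s_5 .
$$
We do not know whether this number always vanishes on them, nor whether $c_1^4$ always vanishes on compact Poisson fourfolds without zeros. \hfill $\diamond$
\end{example}

\section{Proofs of the theorems}\label{sec:proofs}

The argument has three parts.

\begin{itemize}
\item[{\bf Step 1.}] We construct the threefold $Y$ and a line bundle $L$ with $c_1(L)^3\neq0$ whose frame bundle has an invariant symplectic form. See Proposition~\ref{prop:Y}.

\item[{\bf Step 2.}] We put Poisson structures on bundles of toric manifolds over products of copies of $Y$ and of an elliptic curve. This proves Theorem~\ref{thm:main1}, and it supplies explicit cobordism classes in the span considered in Theorem~\ref{thm:main2}. See Proposition~\ref{prop:classes}.

\item[{\bf Step 3.}] Adding Hilbert schemes of K3 surfaces, we obtain all of $\Omega_6$ (Proposition~\ref{prop:six}) and a polynomial generator of $\Omega_\bullet$ in each degree other than $1$ and $3$. Theorem~\ref{thm:main2} then follows by taking products.
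\end{itemize}

\subsection{The threefold $Y$}

\begin{proposition}\label{prop:Y}
There are a compact connected complex threefold $Y$ and a holomorphic line bundle $L\to Y$, with frame bundle $\widehat{Y}\to Y$, such that:
\begin{itemize}
\item[(a)] $TY$ is trivial as a smooth complex vector bundle;
\item[(b)] $\int_Yc_1(L)^3\neq0$;
\item[(c)] $\widehat{Y}$ has a $\C^*$-invariant symplectic form, and the Poisson structure it induces on $Y$ has rank two everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathfrak{n}$ be $\C^4$ regarded as a real vector space, with complex coordinates $\al_1,\ldots,\al_4$. Put
$$
\gamma=\al_2\wedge\bal_2-\al_3\wedge\bal_1-\al_1\wedge\bal_3,
$$
so that $\overline{\gamma}=-\gamma$, and consider the equations
\begin{equation}\label{eq:structure}
d\al_1=0,\qquad d\al_2=\al_1\wedge\bal_1,\qquad d\al_3=\al_1\wedge(\bal_2-2\al_2),\qquad d\al_4=\gamma,
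\end{equation}
together with their conjugates. We check in Appendix~\ref{app:structure} that $d^2=0$, so these are the structure equations of a real Lie algebra structure on $\mathfrak{n}$. It is nilpotent because $d\al_j$ involves only forms of index less than $j$. Its structure constants with respect to the real and imaginary parts of the $\al_j$ are rational.

Let $N$ be the simply connected group of $\mathfrak{n}$, and view the $\al_j$ as left-invariant forms. No $d\al_j$ has a component of type $(0,2)$, so they span the $(1,0)$-forms of a left-invariant complex structure on $N$. The subgroup $Z$ with Lie algebra $\{\al_1=\al_2=\al_3=0\}$ is central, and $\al_4$ identifies it with $\C$. It acts holomorphically on $N$, since it acts by left translations and its orbit maps are holomorphic.

The form $\operatorname{Re}\al_4$ is closed and does not occur on the right-hand sides of \eqref{eq:structure}. Hence $N=N'\times\R$, where $N'$ has Lie algebra $\{\operatorname{Re}\al_4=0\}$. By Malcev's theory \cite[\S5.1]{CG}, the rational structure determines a cocompact lattice $\Gamma\subseteq N'$, which meets the rational subgroup $Z\cap N'=i\R$ in a lattice $ia\Z$, $a>0$, and projects to a cocompact lattice of $N/Z$. We set
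$$
\widehat{Y}=\Gamma\backslash N,\qquad Y=\Gamma Z\backslash N .
$$
Then $Y$ is compact, and $\widehat{Y}\to Y$ is a holomorphic principal bundle with group $\C/ia\Z\cong\C^*$. Let $L$ be the associated line bundle.

The forms $\al_1,\al_2,\al_3$ descend to a coframe on $Y$, which gives (a). The form $\frac{2\pi}{a}\al_4$ is a connection on $\widehat{Y}$, so $c_1(L)$ is represented by a nonzero multiple of $\gamma$. Since $\gamma^3$ is a nonzero constant multiple of the invariant volume form, (b) holds.

For (c), consider the nondegenerate $(2,0)$-form
$$
\sigma=\al_2\wedge\al_3+\al_1\wedge\al_4
$$
on $\widehat{Y}$. It is $\C^*$-invariant. By Lemma~\ref{lem:structure} it is closed, and therefore holomorphic. If $e_1,\ldots,e_4$ is the smooth frame of $T\widehat{Y}$ dual to the $\al_j$, its Poisson bivector is, with a suitable sign convention,
\begin{equation}\label{eq:pihat}
\widehat{\pi}=e_2\wedge e_3+e_1\wedge e_4 .
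\end{equation}
As $e_4$ is vertical, $\widehat\pi$ projects to $e_2\wedge e_3$ on $Y$.
\end{proof}

\begin{remark}[On positivity]
By (c), $L$ is a Poisson line bundle in the sense of \cite{Pol,GP}. Up to passing to the dual, its curvature is a positive multiple of the Hermitian form $|z_2|^2-2\operatorname{Re}(z_1\overline{z}_3)$. So $L$ misses being ample by exactly one negative eigenvalue. The equation $d\sigma=0$ says that $\al_1\wedge\gamma$ is exact on $Y$, which the hard Lefschetz theorem would forbid if $i\gamma$ were positive. In fact $Y$ has no K\"ahler metric, because $\al_1\wedge\bal_1$ is exact. \hfill $\diamond$
\end{remark}

We also need the one-dimensional analogue of $Y$. Let $C$ be an elliptic curve, and let $\widehat{C}$ be the frame bundle of a line bundle of nonzero degree on $C$. If $dt$ is a nonzero holomorphic $1$-form on $C$ and $w$ is a local linear fiber coordinate, then $dt\wedge dw/w$ is independent of the choice of $w$. It is a $\C^*$-invariant symplectic form on $\widehat{C}$.

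\subsection{Associated bundles}\label{subsec:bundles}
Given $k,l\geq0$, let
$$
B=Y^k\times C^l,\qquad \widehat{B}=\widehat{Y}^k\times\widehat{C}^l,\qquad H=(\C^*)^{k+l},\qquad b=\dim B=3k+l .
$$
Then $\widehat{B}\to B$ is a principal $H$-bundle with an invariant symplectic form, and the induced Poisson structure on $B$ has constant rank $2k$. We again write $\widehat\pi$ for the Poisson bivector of $\widehat B$.

Let $F$ be a product of projective spaces, with its dense torus $T$, and let $\mathfrak{t}$ be the Lie algebra of $T$. Each $\vartheta\in\wedge^2\mathfrak{t}$ defines a $T$-invariant Poisson structure on $F$. A homomorphism $\varphi\colon H\to T$ gives a compact connected manifold
$$
X_\varphi=\widehat{B}\times_HF .
$$
The group $H$ acts freely and properly on $\widehat{B}\times F$, preserving $\widehat\pi+\vartheta$. Thus $X_\varphi$ inherits a Poisson structure $\pi_\vartheta$. The projection $X_\varphi\to B$ is a Poisson map, so
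\begin{equation}\label{eq:rank}
\operatorname{rank}\pi_\vartheta\geq 2k\quad\mbox{at every point of } X_\varphi .
\end{equation}

One choice of $\varphi$ is convenient for computations. Take $F=\PP^d$ with $d\geq 1$, and let $(h_1,\ldots,h_{k+l})\in H$ multiply the first homogeneous coordinate by $h_1\cdots h_{k+l}$. Then
\begin{equation}\label{eq:projbundle}
X_\varphi=\PP(\cL\oplus\cO^{d}),
\end{equation}
where $\cL\to B$ is the exterior tensor product of the line bundles on the factors. The number $\int_Bc_1(\cL)^b$ is $b!/6^k$ times the product of the corresponding numbers for the factors, so it is nonzero. We define
$$
[d,b]=\frac{[\PP(\cL\oplus\cO^{d})]}{\int_Bc_1(\cL)^b}\ \in\ \Omega_{d+b}.
$$
The Chern numbers of this class are computed in Appendix~\ref{app:numbers}. They depend only on $d$ and $b$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Consider \eqref{eq:projbundle} with $l=0$, $d=2$ and $\vartheta=0$. It has dimension $m=3k+2\geq5$, and Lemma~\ref{lem:numbers}(b) gives
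$$
c_1^m[2,3k]=(-2)^m+3m-1\neq0 .
$$
Use the connections of Proposition~\ref{prop:Y} to split $TX_\varphi$ smoothly into horizontal and vertical parts, and let $E$ be the vertical vector field that generates the scaling of $\cL$. Each of the vector fields $e_4^{(i)}$, $i=1,\ldots,k$, on $\widehat{B}\times\PP^2$ projects to the same nonzero multiple $\kappa E$. By \eqref{eq:pihat},
$$
\pi_0=\sum_{i=1}^k e_2^{(i)}\wedge e_3^{(i)}+\kappa\Big(\sum_{i=1}^k e_1^{(i)}\Big)\wedge E .
$$
The rank is $2k+2$ where $E\neq0$, and $2k$ on the nonempty set where $E=0$. This settles the case $n=m$. For $n>m$, take the product with $\PP^{n-m}$ equipped with the zero Poisson structure.
\end{proof}

To keep track of the generic rank in products, we use the following notion.

\begin{definition}
A compact connected Poisson $n$-fold $(X,\pi)$ is {\em $k$-admissible} if $\pi$ has rank at least $2k$ everywhere and
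\begin{itemize}
\item for $n=2m$, the section $\pi^m$ is not identically zero;
\item for $n=2m+1$, there is a holomorphic Poisson vector field $v$ such that $v\wedge\pi^m$ is not identically zero.
\end{itemize}
We denote by $\I_k\subseteq\Omega_\bullet$ the span of the classes of $k$-admissible manifolds.
\end{definition}

The $\I_k$ form a decreasing sequence of graded subspaces. To prove Theorem~\ref{thm:main2}, it suffices to show that $\Omega_n\subseteq\I_k$ for $n\geq7k-1$.

\begin{lemma}\label{lem:product}
$\I_k\cdot\I_{k'}\subseteq\I_{k+k'}$.
\end{lemma}

\begin{proof}
Let $(X_1,\pi_1)$ be $k$-admissible and $(X_2,\pi_2)$ be $k'$-admissible. If one of them has even dimension, then $\pi_1+\pi_2$ is $(k+k')$-admissible. Otherwise, let $v_1,v_2$ be vector fields as in the definition and put
$$
\pi=\pi_1+\pi_2+v_1\wedge v_2 .
$$
This is a Poisson structure, because $v_1$ and $v_2$ commute and preserve $\pi_1+\pi_2$, and its top power is not identically zero. At a point where $\pi_i$ has rank $2r_i$, consider the component of $\pi^{r_1+r_2}$ in $\wedge^{2r_1}TX_1\otimes\wedge^{2r_2}TX_2$. Terms containing $v_1\wedge v_2$ have odd degree in both factors, so this component is a positive multiple of $\pi_1^{r_1}\wedge\pi_2^{r_2}$. Hence $\pi$ has rank at least $2r_1+2r_2$ there.
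\end{proof}

\begin{proposition}\label{prop:classes}
If $\dim F\geq k+l$, then $[X_\varphi]\in\I_k$ for every $\varphi\colon H\to T$. In particular, $\I_0=\Omega_\bullet$, and
\begin{equation}\label{eq:classes}
[d,3k+l]\cdot[\PP^e]\in\I_k\qquad\mbox{whenever } d\geq 1,\ e\geq 0 \mbox{ and } d+e\geq k+l .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $d\varphi$ is injective, and write $\mathfrak{t}=\operatorname{im}(d\varphi)\oplus\mathfrak{t}'$. Choose $\vartheta\in\wedge^2\mathfrak{t}'$ of maximal rank. If $\dim\mathfrak{t}'$ is odd, choose also $v\in\mathfrak{t}'$ outside the image of $\vartheta$. The torus $T$ acts on $X_\varphi$ preserving $\pi_\vartheta$, so $v$ defines a Poisson vector field. The map
$$
\widehat{B}\times\mathfrak{t}'\to X_\varphi,\qquad (z,u)\mapsto[z,\exp u],
$$
is a local biholomorphism, and it carries the product of $\widehat\pi$ with the constant bivector $\vartheta$ to $\pi_\vartheta$. Since $\widehat\pi$ is nondegenerate, this and \eqref{eq:rank} show that $X_\varphi$ is $k$-admissible.

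In general, regard $\varphi$ as a tuple $(E_1,\ldots,E_{k+l})$ in the cocharacter lattice of $T$. Let $P$ be a Chern number in dimension $b+\dim F$. Integrating the equivariant class $P(TF)$ over $F$ gives an element of $H^{2b}(BT,\Q)$, that is, a polynomial $Q_P$ of degree $b$ on $\mathfrak{t}$. The bundle $X_\varphi\to B$ is a pullback of the Borel construction of $F$, and $TB$ is smoothly trivial. Therefore
$$
P[X_\varphi]=\int_BQ_P\big(u_1E_1+\cdots+u_{k+l}E_{k+l}\big),
$$
where $u_i\in H^2(B,\Q)$ is the first Chern class of the $i$-th factor of $\widehat{B}$. The right-hand side is a polynomial in $\varphi$. If $P$ annihilates $\I_k$, this polynomial vanishes on all linearly independent tuples, by the first paragraph. Such tuples are Zariski dense because $\dim T\geq k+l$, so $P[X_\varphi]=0$ for all $\varphi$. By (C1), $[X_\varphi]\in\I_k$.

For $k=l=0$ we find that $\I_0$ contains all products of projective spaces, and these span $\Omega_\bullet$ by (C2). To get \eqref{eq:classes}, take $F=\PP^d\times\PP^e$, with $H$ acting as in \eqref{eq:projbundle} on the first factor and trivially on the second.
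\end{proof}

\subsection{Dimensions five and six}\label{subsec:low}
Let $S$ be a K3 surface and $S^{[m]}$ its Hilbert scheme of $m$ points, which is a symplectic manifold of dimension $2m$ \cite{BeauvilleHK}. We choose generators of $\Omega_\bullet$ as follows:
$$
x_1=[\PP^1],\quad x_3=[\PP^3],\quad x_2=[S],\quad x_4=[S^{[2]}],\quad x_6=[S^{[3]}],
$$
$$
x_j=\big[\,j-3\lceil j/7\rceil,\ 3\lceil j/7\rceil\,\big]\qquad\mbox{for } j=5 \mbox{ and } j\geq7 .
$$

\begin{lemma}\label{lem:generators}
We have $\Omega_\bullet=\Q[x_1,x_2,\ldots]$, and $x_j\in\I_{\lceil j/7\rceil}$ for all $j\neq1,3$.
\end{lemma}

\begin{proof}
We verify the hypothesis of (C2). First, $s_j[\PP^j]=j+1$. The odd Chern classes of a symplectic manifold vanish rationally. The remaining Chern numbers are $c_2=24$ for $S$,
$$
(c_2^2,c_4)=(828,324)\ \mbox{ for } S^{[2]},\qquad (c_2^3,c_2c_4,c_6)=(36800,14720,3200)\ \mbox{ for } S^{[3]},
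$$
see \cite{EGL}. Newton's identities then give
$$
s_2[x_2]=-2c_2=-48,\qquad s_4[x_4]=2c_2^2-4c_4=360,
$$
$$
s_6[x_6]=-2c_2^3+6c_2c_4-6c_6=-4480 .
$$
Being symplectic, these three manifolds are $1$-admissible.

For $j=5$ or $j\geq7$, put $k=\lceil j/7\rceil$ and $d=j-3k$. Then $d\geq\max(2,k)$: this is clear for $k=1$, and for $k\geq2$ it follows from $j\geq7k-6$. So $x_j\in\I_k$ by \eqref{eq:classes}, and $s_j[x_j]\neq0$ by Lemma~\ref{lem:numbers}(a).
\end{proof}

\begin{lemma}\label{lem:odd}
For $n\leq 6$, a Chern number in dimension $n$ that annihilates the ideal $(x_2,x_4,x_6)$ is a polynomial in $s_1,s_3,s_5$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generators}, the dimension of the annihilator is the number of partitions of $n$ into odd parts. This is also the number of monomials of degree $n$ in $s_1,s_3,s_5$, so it is enough to see that these monomials lie in the annihilator. On an $n$-fold $S^{[m]}\times M$ with $m\geq1$, each $s_j$ with $j$ odd is pulled back from $M$. As $\dim M<n$, the monomials vanish.
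\end{proof}

Consider a Chern number that vanishes on all compact Poisson fivefolds without zeros. It is a combination of $s_1^5$, $s_1^2s_3$ and $s_5$ by the lemma, and it vanishes on $[2,3]$ and $[1,4]$ by \eqref{eq:rank}. The first table in Lemma~\ref{lem:numbers}(c) now gives the claim made in Example~\ref{ex:five}. In dimension six no such number is left.

\begin{proposition}\label{prop:six}
$\Omega_6\subseteq\I_1$.
\end{proposition}

\begin{proof}
Let $P$ be a Chern number in dimension six that annihilates $\I_1$. By Lemma~\ref{lem:product} and Proposition~\ref{prop:classes}, $\I_1$ is an ideal, and it contains $x_2,x_4,x_6$. So
$$
P=a_1\,s_1^6+a_2\,s_1^3s_3+a_3\,s_3^2+a_4\,s_1s_5 .
$$
By \eqref{eq:classes}, $P$ vanishes on $[2,3]\cdot[\PP^1]$, $[1,4]\cdot[\PP^1]$, $[3,3]$ and $[2,4]$. According to Lemma~\ref{lem:numbers}(c), this means that
\begin{align*}
-216a_1+4a_4&=0, & 24a_1+12a_2+4a_4&=0,\\
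-512a_1-8a_2+a_3+13a_4&=0, & 81a_1+27a_2+9a_3+11a_4&=0 .
\end{align*}
The first three equations give $a_4=54a_1$, $a_2=-20a_1$ and $a_3=-350a_1$. The fourth becomes $-3015a_1=0$. Hence $P=0$, and we conclude by (C1).
\end{proof}

\subsection{Arbitrary dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $n\geq7k-1$. By Lemma~\ref{lem:generators}, $\Omega_n$ is spanned by the monomials
$$
x=x_1^{p}\,x_3^{q}\,x_{j_1}\cdots x_{j_m},\qquad j_1,\ldots,j_m\notin\{1,3\},
$$
of degree $n$. A monomial in $x_1$ and $x_3$ of degree at least six is divisible by $x_1^6$, $x_1^3x_3$ or $x_3^2$. Thus $x_1^px_3^q$ is a product of $\nu=\lfloor(p+3q)/6\rfloor$ elements of $\Omega_6$ and one element of degree at most five. Proposition~\ref{prop:six}, Lemmas~\ref{lem:product} and \ref{lem:generators}, and the equality $\I_0=\Omega_\bullet$ give
$$
x\in\I_{k'},\qquad k'=\nu+\lceil j_1/7\rceil+\cdots+\lceil j_m/7\rceil .
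$$
Since
$$
7k-1\leq n\leq 6\nu+5+j_1+\cdots+j_m\leq 7k'+5,
$$
we have $k'\geq k$. Therefore $\Omega_n\subseteq\I_k$.
\end{proof}

\appendix

\section{The structure equations}\label{app:structure}

Let $d$ be the degree-one derivation of the exterior algebra on the $\al_j$ and $\bal_j$ given by \eqref{eq:structure} and the conjugate equations.

\begin{lemma}\label{lem:structure}
We have $d^2=0$ and $d\sigma=0$.
\end{lemma}

\begin{proof}
Write $\tau=\al_1\wedge\bal_1$, so that $d\al_2=\tau$ and $d\bal_2=-\tau$. Clearly $d^2\al_1=d^2\al_2=0$, and $d^2\al_3=3\al_1\wedge\tau=0$. Next,
\begin{align*}
d(\al_2\wedge\bal_2)&=\tau\wedge(\al_2+\bal_2),\\
-d(\al_3\wedge\bal_1)&=\tau\wedge(\bal_2-2\al_2),\\
-d(\al_1\wedge\bal_3)&=\tau\wedge(\al_2-2\bal_2).
\end{align*}
The right-hand sides add up to zero, so $d^2\al_4=d\gamma=0$. (This is the reason for the coefficient $-2$ in \eqref{eq:structure}.) Finally,
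$$
d(\al_2\wedge\al_3)=\al_1\wedge\bal_1\wedge\al_3-\al_2\wedge\al_1\wedge\bal_2=\al_1\wedge\gamma=-d(\al_1\wedge\al_4),
$$
which shows that $d\sigma=0$.
\end{proof}

\section{Chern numbers of the projective bundles}\label{app:numbers}

Let $X=\PP(\cL\oplus\cO^d)$ be the bundle of lines \eqref{eq:projbundle}, of dimension $n=d+b$. Put $c=c_1(\cL)$ and $\xi=c_1(\cO(1))$. Since $TB$ is smoothly trivial, the relative Euler sequence gives
$$
s_j=(c+\xi)^j+d\,\xi^j,\qquad (c+\xi)\,\xi^d=0 .
$$
It follows that $\int_X\xi^mc^{n-m}$ equals $(-1)^{m-d}\int_Bc^b$ for $m\geq d$, and that it is zero for $m<d$.

For a Chern number $P$ in dimension $n$, let $f(y)=\sum_mf_my^m$ be the polynomial obtained from $P$ by substituting $s_j=(1+y)^j+d\,y^j$. Then
\begin{equation}\label{eq:formula}
P[d,b]=\sum_{m\geq d}(-1)^{m-d}f_m=(-1)^d\Big(f(-1)-\sum_{m<d}(-1)^mf_m\Big).
\end{equation}

\begin{lemma}\label{lem:numbers}
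With $n=d+b$, the following hold.
\begin{itemize}
\item[(a)] $s_n[d,b]=\binom{n-1}{d-1}+(-1)^bd$. This is positive if $d\geq2$ and $b\geq3$.
\item[(b)] $c_1^n[2,b]=(-2)^n+3n-1$.
\item[(c)] In dimensions five and six we have the values
$$
\begin{array}{c|ccc}
 & s_1^5 & s_1^2s_3 & s_5\\ \hline
{[2,3]} & -18 & 0 & 2\\
{[1,4]} & 2 & 2 & 2
\end{array}
\qquad
\begin{array}{c|cccc}
 & s_1^6 & s_1^3s_3 & s_3^2 & s_1s_5\\ \hline{[2,3]\cdot[\PP^1]} & -216 & 0 & 0 & 4\\
{[1,4]\cdot[\PP^1]} & 24 & 12 & 0 & 4\\
{[3,3]} & -512 & -8 & 1 & 13\\
{[2,4]} & 81 & 27 & 9 & 11
\end{array}
$$
\end{itemize}
\end{lemma}

\begin{proof}
The formula in (a) follows from \eqref{eq:formula} and the identity
$$
\sum_{m<d}(-1)^m\binom{n}{m}=(-1)^{d-1}\binom{n-1}{d-1}.
$$
For $d\geq2$ and $b\geq3$ we have $\binom{n-1}{d-1}\geq n-1>d$. For (b), apply \eqref{eq:formula} to $f=(1+3y)^n$.

For (c), note that $s_j$ takes the value $-d$ at $y=-1$ whenever $j$ is odd. If $d=1$, each monomial in the first table gives $f_0-f(-1)=2$.

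If $d=2$, then \eqref{eq:formula} reads $f(-1)-1+f_1$, and modulo $y^2$ we have $s_1\equiv s_3\equiv1+3y$ and $s_5\equiv1+5y$. The row $[2,3]$ is therefore
$$
(-32-1+15,\ -8-1+9,\ -2-1+5),
$$
and the row $[2,4]$ is
$$
(64-1+18,\ 16-1+12,\ 4-1+6,\ 4-1+8).
$$

If $d=3$, then \eqref{eq:formula} reads $1-f_1+f_2-f(-1)$, and modulo $y^3$ we have
$$
s_1\equiv1+4y,\qquad s_3\equiv1+3y+3y^2,\qquad s_5\equiv1+5y+10y^2 .
$$
For the four monomials of degree six, the triple $(f_1,f_2,f(-1))$ equals
$$
(24,240,729),\quad(15,87,81),\quad(6,15,9),\quad(9,30,9).
$$
This gives the row $[3,3]$.

The two remaining rows come from the first table. Indeed, if $M$ has dimension five and $R$ is a monomial in $s_3$ and $s_5$, then $(s_1^mR)[M\times\PP^1]=2m\,(s_1^{m-1}R)[M]$, the right-hand side being zero for $m=0$.
\end{proof}

\end{document}
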